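\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem*{ques}{Question}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short construction of the holonomy Lie $\infty$-groupoid\\ of a singular foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laurent-Gengoux and Louis that a singular foliation with a geometric resolution has a finite-dimensional holonomy para-Lie $\infty$-groupoid. Edges are built from flows, and all higher simplices are solutions of linear equations $\dd e=c$ in the resolution. One lifting property then gives both the Kan conditions and the holonomy axioms. The degeneracies can be chosen to satisfy all the simplicial identities, so the result is a Lie $\infty$-groupoid in the usual sense.
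\end{abstract}

\tableofcontents

\section*{Introduction}

A singular foliation on a manifold $M$ is an involutive, locally finitely generated sheaf of modules $\F$ of vector fields. Androulidakis and Skandalis \cite{AS} attached to it a holonomy groupoid, which is a quotient of an atlas of bi-submersions and is rarely smooth. On the infinitesimal side, Laurent-Gengoux, Lavau and Strobl \cite{LLS} showed that every resolution of $\F$ by vector bundles $(E_{-i})_{i\geq1}$ carries a Lie $\infty$-algebroid structure. These two results lead to the following question, raised in \cite{LL}.

\begin{ques}
Can an atlas of the holonomy groupoid be extended to a finite-dimensional Kan simplicial manifold whose tangent complex is a resolution of $\F$?
\end{ques}

Laurent-Gengoux and Louis \cite[Theorem 2.3]{LL} answered it positively, except for the identities $s_is_j=s_{j+1}s_i$ between degeneracies. They call the resulting object a \emph{para-Lie $\infty$-groupoid}. Their proof develops the bi-submersion towers of \cite{Louis} into a theory of bi-submersions between two foliations, with bi-transversals, local normal forms, an existence theorem for total relations and a dimension reduction theorem. At each order, it builds a space that is too large, cuts it down, and enlarges it again by iterated horn spaces.

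The proof given here needs none of these steps. It rests on two observations.

First, all the axioms follow from a lifting property. Call a smooth family of boundaries of $k$-simplices \emph{regular} if each of its vertices is a submersion to $M$ (for $k=1$, the two vertices must also be related by flows of $\F$). The property says that regular families can be filled locally, and that fillings extend from suitable submanifolds.

Second, for $k\geq 2$, filling is a linear problem. We take for $K_k$ a disjoint union of open subsets of the bundle $E_{-k}$, pulled back to the horn space $\Lambda^k_0K$. The missing face of a point $(y,e)$ is obtained by moving a reference face $\sigma(y)$ by $\dd e$: along a flow when $k=2$, and by a translation when $k\geq3$. Filling a boundary then amounts to solving $\dd e=c$ with $\dd c=0$, which is what a resolution allows. The dimension is right from the start. Linearity also lets us correct the degeneracies so that the missing identities hold.

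Several ingredients are borrowed. The definitions, and the plan of a recursion on $k$ starting from an atlas, come from \cite{LL}. The construction of $K_1$ adapts the study of path holonomy bi-submersions in \cite[\S2]{AS}. Item 3 of Lemma \ref{lem:U} is a form of the period bounding lemma, which was applied to holonomy groupoids by Debord \cite{Debord} and again in \cite{LL}. Covering the space of boundaries one order at a time is the classical construction of hypercovers \cite{AM}, used for higher stacks in \cite{Pridham}. Our correction of the degeneracies imitates Moore's proof that simplicial groups are Kan \cite[\S17]{May}. For related constructions, see \cite{SS} on the integration of Lie $\infty$-algebroids, \cite{RW} on finite-dimensional integrations of Lie $\infty$-algebras, and \cite[\S20]{Zeng} for another simplicial object built from an atlas. No result of \cite{LL} is used below.

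In \S\ref{sec:fol} we fix the vocabulary and prove two lemmas on flows. The theorem is stated in \S\ref{sec:main} and proved in \S\ref{sec:proof}, and \S\ref{sec:ex} contains an example. The appendices prove four general lemmas, on exact sequences, horn spaces and bi-submersions.

\subsubsection*{Some conventions}
\begin{itemize}
\item Manifolds are smooth, Hausdorff and second countable, and submanifolds are embedded. Maps are smooth. Vector bundles have constant rank.
\item $\Gamma(E)$ is the sheaf of sections of $E$. By partitions of unity, a linear equation between sections that can be solved locally can be solved globally.
\item For $u\colon S\to M$, we write $u^*\F\subset\Gamma(u^*TM)$ for the module generated by the $X\circ u$ with $X\in\F$, and $u^{-1}(\F)$ for the vector fields $\xi$ on $S$ with $Tu(\xi)\in u^*\F$.
\end{itemize}

\section{Singular foliations}\label{sec:fol}

\subsection{Geometric resolutions}

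\begin{definition}[\cite{LLS}]
A \emph{geometric resolution} of $\F$ is a complex of vector bundles
\[\cdots\stackrel{\dd}{\longrightarrow}E_{-2}\stackrel{\dd}{\longrightarrow}E_{-1}\stackrel{\rho}{\longrightarrow}TM\]
over $M$ such that $\cdots\to\Gamma(E_{-2})\to\Gamma(E_{-1})\to\F\to0$ is an exact sequence of sheaves.
\end{definition}

We fix one, and we also write $\dd$ for $\rho$. Lemma \ref{lem:exact} gives the only form of exactness that we shall use:
\begin{equation}\label{eq:exact}
\begin{gathered}
\text{if $u\colon S\to M$ is a submersion, $i\geq1$, and $c$ is a section of $u^*E_{-i}$ with $\dd c=0$,}\\
\text{then $c=\dd e$ for a global section $e$ of $u^*E_{-i-1}$.}
\end{gathered}
\end{equation}

\subsection{Bi-submersions}

\begin{definition}[\cite{AS,LL}]
A \emph{bi-submersion} between $(M,\F)$ and $(M',\F')$ is a manifold $W$ with two submersions $p\colon W\to M$ and $q\colon W\to M'$ such that
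$p^{-1}(\F)=q^{-1}(\F')=\Gamma(\ker Tp)+\Gamma(\ker Tq)$.
Its \emph{bi-vertical} vector fields are those in $\BV_W=\Gamma(\ker Tp)\cap\Gamma(\ker Tq)$.
\end{definition}

Since $p$ and $q$ are submersions, the condition can be rewritten as
\begin{equation}\label{eq:bisub}
Tp\bigl(\Gamma(\ker Tq)\bigr)=p^*\F\qquad\text{and}\qquad Tq\bigl(\Gamma(\ker Tp)\bigr)=q^*\F'.
\end{equation}

\begin{definition}[\cite{LL}]
Let $W,W'$ be bi-submersions between the same two foliations. A \emph{morphism} $W\to W'$ is a map commuting with the projections to $M\times M'$. A \emph{relation} is a manifold $V$ with surjective submersions to $W$ and $W'$ that induce the same map $V\to M\times M'$.
\begin{enumerate}
\item $W$ and $W'$ are \emph{equivalent} if there is a relation between them.
\item Points $w\in W$ and $w'\in W'$ are \emph{equivalent} if they are the two images of one point of a relation between open neighborhoods of $w$ and $w'$.
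\item A relation $V$ is \emph{total} if every equivalent pair is the image of a point of $V$, the sheaves $\BV_W$ and $\BV_{W'}$ are singular foliations, and $V$ is a bi-submersion between them.
\end{enumerate}
\end{definition}

For a bi-submersion over $\F$, that is, between $\F$ and itself, we call the two maps $t$ and $s$. Its inverse $W^{-1}$ exchanges them, and its composition with another one is $W*W'=W\times_{s,t}W'$. Both are bi-submersions \cite[Proposition 2.4]{AS}. We say that $W$ is an \emph{atlas} if it is equivalent to $W^{-1}$ and to $W*W$.

\subsection{Flows}

Choose a surjective bundle map $\varepsilon\colon M\times\R^N\to E_{-1}$, and a fiberwise linear map $\iota\colon E_{-1}\to\R^N$ that splits it. For $\lambda\in\R^N$, let $X_\lambda=\rho(\varepsilon(\lambda))\in\F$, and let $\Phi_\lambda$ be the time-one flow of $X_\lambda$.

The maps $(t,s)(m,\lambda)=(\Phi_\lambda(m),m)$ define bi-submersions on small open subsets $\mathcal W_i\subset M\times\R^N$, countably many of which cover $M\times\{0\}$. The disjoint union $P$ of all finite compositions of the $\mathcal W_i^{\pm1}$ is a \emph{path holonomy atlas}; see \cite[\S\S2--3]{AS}. A \emph{holonomy atlas} is an atlas of constant dimension that is equivalent to a path holonomy atlas.

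\begin{definition}
A map $(t,s)\colon S\to M\times M$ is a \emph{holonomy family} if, locally on $S$, there are functions $\lambda_1,\dots,\lambda_n$ with values in $\R^N$ such that $t(z)=\Phi_{\lambda_n(z)}\circ\cdots\circ\Phi_{\lambda_1(z)}(s(z))$.
\end{definition}

If $(t,s)$ and $(u,t)$ are holonomy families, so are $(s,t)$ and $(u,s)$. The atlas $P$ is a holonomy family. Conversely, every holonomy family factors locally through $P$: write $\Phi_\lambda=(\Phi_{\lambda/r})^r$ with $r$ large.

\begin{lemma}\label{lem:var}
Let $(t,s)$ be a holonomy family and $\xi$ a vector field on $S$. Then $Ts(\xi)\in s^*\F$ if and only if $Tt(\xi)\in t^*\F$.
\end{lemma}

\begin{proof}
It suffices to treat one factor, $t=\Phi_\lambda(s)$. By involutivity, $[X_\lambda,X_\mu](m)=X_{\kappa_m(\lambda,\mu)}(m)$ for bilinear maps $\kappa_m$ depending smoothly on $m\in M$. Put $\gamma_\tau=\Phi_{\tau\lambda}(s)$ and $J_\tau=T\gamma_\tau(\xi)$ for $\tau\in[0,1]$. In coordinates,
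\[\dot J=DX_\lambda(\gamma)\,J+X_{\xi(\lambda)}(\gamma).\]
Let $h_\tau\colon S\to\R^N$ solve the linear differential equation
\begin{equation}\label{eq:h}
\dot h=\xi(\lambda)-\kappa_\gamma(\lambda,h).
\end{equation}
Since $DX_h\,X_\lambda=DX_\lambda\,X_h+[X_\lambda,X_h]$, the vector $X_h(\gamma)$ satisfies the same equation as $J$. Hence $J_\tau=X_{h_\tau}(\gamma_\tau)$ holds for all $\tau$ if it holds for one. We may prescribe $h$ at $\tau=0$ or at $\tau=1$, which gives the two implications.
\end{proof}

\begin{lemma}\label{lem:U}
Let $s\colon E_{-1}\to M$ be the projection and $t(a)=\Phi_{\iota(a)}(s(a))$. On some open neighborhood $U$ of the zero section:
\begin{enumerate}
\item $t$ is a submersion;
\item there is a bundle isomorphism $\nu\colon t^*E_{-1}\to\ker Ts$ with $Tt\circ\nu=\rho$;
\item $t(a)=s(a)$ if and only if $\rho(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $t$ is the identity on the zero section. For $\xi\in\ker Ts$, solve \eqref{eq:h} with $\lambda=\iota(a)$ and $h_0=0$. Then $\xi\mapsto\varepsilon(h_1)$ is a bundle map $\ker Ts\to t^*E_{-1}$ whose composition with $\rho$ is $Tt$. On the zero section we have $h_1=\iota(\xi)$, so this map is the identity there. Its inverse near the zero section is $\nu$.

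For item 3, put $m=s(a)$ and $\lambda=\iota(a)$, so that $X_\lambda(m)=\rho(a)$. A vector field is invariant under its own flow. For small $a$ we thus have, in a chart,
\[t(a)-m=\int_0^1X_\lambda(\Phi_{\tau\lambda}(m))\,d\tau=\Bigl(\int_0^1T_m\Phi_{\tau\lambda}\,d\tau\Bigr)\rho(a).\]
The matrix in parentheses is the identity at $a=0$, so it is invertible nearby.
\end{proof}

\section{Main results}\label{sec:main}

Consider manifolds $K_0=M,K_1,K_2,\dots$ with face maps $d_0,\dots,d_k\colon K_k\to K_{k-1}$ satisfying $d_id_j=d_{j-1}d_i$ for $i<j$. The set of \emph{$k$-boundaries} is
\[\partial_kK=\{(x_0,\dots,x_k)\in K_{k-1}^{k+1}\mid d_ix_j=d_{j-1}x_i\text{ for }i<j\},\qquad \partial_1K=M\times M.\]
We put $\partial=(d_0,\dots,d_k)\colon K_k\to\partial_kK$. The \emph{horn space} $\Lambda^k_\ell K$ is defined in the same way with $x_\ell$ omitted, and $p^k_\ell\colon K_k\to\Lambda^k_\ell K$ is the projection. We say that $K_\bullet$ is \emph{Kan} if all the $p_\ell^k$ are surjective submersions; horn spaces are then manifolds by Lemma \ref{lem:horn}.

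For $k\geq2$, a horn determines the boundary of its missing face. This gives a map
\[\delta_\ell\colon\Lambda^k_\ell K\to\partial_{k-1}K,\qquad y\mapsto(d_{\ell-1}x_0,\dots,d_{\ell-1}x_{\ell-1},d_\ell x_{\ell+1},\dots,d_\ell x_k),\]
and a $k$-boundary is the same thing as a pair $(y,x)\in\Lambda^k_\ell K\times K_{k-1}$ with $\delta_\ell(y)=\partial x$. A $k$-simplex, a $k$-boundary and (for $k\geq2$) a $k$-horn each have $k+1$ vertices in $M$. We write $v$ for the last one, so that $v=d_0\circ\cdots\circ d_0$ on $K_k$.

A \emph{para-Lie $\infty$-groupoid} is a Kan $K_\bullet$, with each $K_k$ of constant dimension, together with degeneracies $s_0,\dots,s_{k-1}\colon K_{k-1}\to K_k$ such that
\begin{equation}\label{eq:ds}
d_is_j=s_{j-1}d_i\ \ (i<j),\qquad d_js_j=d_{j+1}s_j=\mathrm{id},\qquad d_is_j=s_jd_{i-1}\ \ (i>j+1).
\end{equation}
It is a \emph{Lie $\infty$-groupoid} if moreover
\begin{equation}\label{eq:ss}
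s_js_i=s_is_{j-1}\quad(i<j).
\end{equation}

For $k\geq1$, let $\BV_{K_k}$ and $\BV_{\Lambda^{k+1}_\ell K}$ be the sheaves of vector fields killed by $T\partial$ and by $T\delta_\ell$, respectively. Put $\BV_{K_0}=\BV_{\Lambda^1_\ell K}=\F$.

\begin{definition}[{\cite[Definition 2.1]{LL}}]\label{def:hol}
A \emph{holonomy para-Lie $\infty$-groupoid} of $\F$ is a para-Lie $\infty$-groupoid such that $(K_1,t=d_0,s=d_1)$ is a holonomy atlas and the following hold for all $k\geq1$ and $0\leq\ell\leq k+1$.
\begin{enumerate}
\item $\BV_{K_k}$ and $\BV_{\Lambda^{k+1}_\ell K}$ are singular foliations.
\item Let $j=\min(\ell,k)$ and view $\partial_kK$ inside $\Lambda^k_jK\times K_{k-1}$. The maps $\partial$ and $\delta_\ell$ make $K_k$ and $\Lambda^{k+1}_\ell K$ bi-submersions between $\BV_{\Lambda^k_jK}$ and $\BV_{K_{k-1}}$.
\item These two bi-submersions are equivalent.
\item $K_{k+1}$, with the maps $p^{k+1}_\ell$ and $d_\ell$, is a total relation between them.
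\end{enumerate}
\end{definition}

The following statement, without its last item and the alternative form of item 2, is \cite[Theorem 2.3]{LL}.

\begin{theorem}\label{thm:main}
Let $\F$ be a singular foliation on $M$ with a geometric resolution $(E,\dd,\rho)$. Then $\F$ has a holonomy para-Lie $\infty$-groupoid $K_\bullet$ with the following properties.
\begin{enumerate}
\item For every $k\geq1$, there is a vector bundle isomorphism $(d_0\circ\cdots\circ d_0)^*E_{-k}\simeq\ker Tp^k_0$ over $K_k$, and
\[\dim K_k=\dim M+\sum_{i=1}^k\binom ki\rk(E_{-i}).\]
\item Suppose that $E_{-i}=0$ for all $i\geq n+1$, and let $k\geq n+1$. Then all the $p^k_\ell$ are surjective local diffeomorphisms, the equivalent pairs form a submanifold $W_\ell\subset\Lambda^{k+1}_\ell K\times K_k$, and $K_{k+1}=\coprod_{\ell=0}^{k+1}W_\ell$. Alternatively, one can arrange that $(p_\ell^{k+1},d_\ell)$ identifies $K_{k+1}$ with $W_\ell$ for each $\ell$.
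\item The identities \eqref{eq:ss} hold, so $K_\bullet$ is a Lie $\infty$-groupoid.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first construct the manifolds $K_k$ and their faces by recursion. The degeneracies are added in \S\ref{sec:deg}, and Definition \ref{def:hol} is checked in \S\ref{sec:concl}.

\subsection{The lifting property}

\begin{definition}
A \emph{regular family} of $k$-boundaries is a smooth map $b\colon S\to K_{k-1}^{k+1}$ with values in $\partial_kK$, whose $k+1$ vertex maps $S\to M$ are submersions. For $k=1$ we also require it to be a holonomy family. A \emph{lift} of $b$ is a map $\varphi\colon S\to K_k$ with $\partial\varphi=b$.

We say that $K_k$ has the \emph{lifting property} if $\partial\colon K_k\to\partial_kK$ is a regular family and every regular family $b\colon S\to\partial_kK$ satisfies:
\begin{itemize}
\item[(L1)] $b$ has a lift near every point of $S$;
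\item[(L2)] if $A\subset S$ is a closed submanifold on which the vertex maps restrict to submersions, then every lift of $b|_A$ extends to a lift of $b$ on a neighborhood of $A$.
\end{itemize}
\end{definition}

Through every point of a regular family passes a \emph{slice}, that is, a submanifold $A$ on which each vertex map is an open embedding. Indeed, finitely many subspaces of the same codimension have a common complement. If a vertex map factors through a map $f$, then $f$ embeds $A$. We apply (L2) to slices and to their images after shrinking the ambient manifold so that they are closed.

Suppose that $K_\bullet$ is Kan up to order $k-1\geq1$, and that $K_1$ is a holonomy family. Then $\delta_\ell\colon\Lambda^k_\ell K\to\partial_{k-1}K$ is a regular family. Its vertex maps are submersions by Lemma \ref{lem:horn}, and for $k=2$ it is a concatenation of two holonomy families. A lift $\sigma\colon O\to K_{k-1}$ of $\delta_\ell$ over an open subset $O$ will be called a \emph{filler}. A filler defines a regular family $y\mapsto(y,\sigma(y))$ of $k$-boundaries.

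\begin{proposition}\label{prop:Kan}
Let $k\geq2$. If $K_\bullet$ is Kan up to order $k-1$, and $K_1,\dots,K_k$ have the lifting property, then all the $p^k_\ell$ are surjective submersions.
\end{proposition}

\begin{proof}
Near any horn, (L1) for $K_{k-1}$ gives a filler $\sigma$, and (L1) for $K_k$ lifts $y\mapsto(y,\sigma(y))$. So $p^k_\ell$ is onto.

Let $x\in K_k$ and let $A$ be a slice through $x$. Use $p^k_\ell$ to view $A$ as a submanifold of $\Lambda^k_\ell K$. By (L2) for $K_{k-1}$, the map $d_\ell|_A$ extends to a filler $\sigma$. By (L2) for $K_k$, the inclusion $A\to K_k$ extends to a lift of $y\mapsto(y,\sigma(y))$. This lift is a local section of $p^k_\ell$ through $x$, so $p^k_\ell$ is a submersion at $x$.
\end{proof}

\subsection{The construction up to order $1$}

Let $g$ be a composition of finitely many flows $\Phi_{\lambda_i}$ with constant $\lambda_i$. It is a diffeomorphism between open subsets of $M$. Let $U_g$ be the part of $U$ lying over the image of $g$, with target $t$ and with new source $g^{-1}\circ s$. Then $U_g$ is a regular family of $1$-boundaries, and it inherits the isomorphism $\nu$ of Lemma \ref{lem:U}. It therefore carries vector fields
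\[\overrightarrow X_\lambda=\nu\bigl(t^*\varepsilon(\lambda)\bigr),\]
which are tangent to the source fibers and $t$-related to $X_\lambda$.

\begin{proposition}\label{prop:one}
For a suitable countable set of maps $g$, the manifold $K_1=U\sqcup\coprod_gU_g$ has the lifting property and is a bi-submersion over $\F$.
\end{proposition}

\begin{proof}
\textbf{Step 1: (L2) holds for any disjoint union of the $U_g$.} This includes $U=U_{\mathrm{id}}$. Let $(t,s)\colon S\to M\times M$ be regular and let $\varphi$ be a lift over $A$. By Lemma \ref{lem:var}, there is a fiberwise linear map $\alpha\colon\ker Ts\to\R^N$ with $Tt(\xi)=X_{\alpha(\xi)}(t)$.

Since $s|_A$ is a submersion, $TA$ has a complement contained in $\ker Ts$. Exponentiating it along the fibers of $s$ gives a tubular neighborhood of $A$ whose fibers lie in those of $s$. For $z$ in this neighborhood, consider the ray $\gamma(\tau)=\tau z$, put $\lambda(\tau)=\alpha(\dot\gamma(\tau))$, and solve
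\[\dot x=\overrightarrow X_{\lambda(\tau)}(x),\qquad x(0)=\varphi(\gamma(0)).\]
For $z\in A$ the solution is constant, so for $z$ near $A$ it exists on $[0,1]$. Its source is constantly $s(z)$. Its target and $t\circ\gamma$ both solve $\dot m=X_{\lambda(\tau)}(m)$ with the same initial value. Hence $z\mapsto x(1)$ is a lift that extends $\varphi$.

\textbf{Step 2: (L1).} Let $D_n\subset M\times(\R^N)^n$ be the open set where $t=\Phi_{\lambda_n}\circ\cdots\circ\Phi_{\lambda_1}(m)$ is defined. With $s=m$, it is a regular family. Fixing the $\lambda_i$ defines a map $g$ and a closed submanifold of $D_n$, which lifts to $U_g$ by $m\mapsto0_{g(m)}$. By Step 1, a neighborhood of this submanifold lifts to $U_g$. Countably many such neighborhoods cover all the $D_n$, and we use the corresponding maps $g$. Every holonomy family factors locally through some $D_n$, so (L1) holds.

\textbf{Step 3: the equalities \eqref{eq:bisub}.} The one for $Tt$ follows from the existence of $\nu$. Lemma \ref{lem:var} gives $Ts(\Gamma(\ker Tt))\subset s^*\F$. Conversely, write a section of $s^*\F$ as $Ts(\xi)$. By Lemma \ref{lem:var} we have $Tt(\xi)=\rho(a)$ for some section $a$ of $t^*E_{-1}$, and $\xi-\nu(a)$ is a preimage in $\Gamma(\ker Tt)$.
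\end{proof}

We write $1_m$ for the point $0_m\in U\subset K_1$. These units show that $s$ and $t$ are surjective, so $K_\bullet$ is Kan up to order $1$.

For $x\in K_1$ and a small $a\in E_{-1}|_{t(x)}$, let $x\cdot a$ be the image of $x$ under the time-one flow of $\overrightarrow X_{\iota(a)}$. Then $s(x\cdot a)=s(x)$ and $t(x\cdot a)=t(a)$, and the derivative of $a\mapsto x\cdot a$ at $0$ is $\nu$. By the tubular neighborhood theorem, $(x,a)\mapsto(x\cdot a,x)$ is a diffeomorphism from an open neighborhood $B$ of the zero section of $t^*E_{-1}$ onto an open neighborhood $\Omega$ of the diagonal in $K_1\times_{s,s}K_1$. We take $B$ small enough that $a\in U$. Item 3 of Lemma \ref{lem:U} then reads
\begin{equation}\label{eq:period}
\partial(x\cdot a)=\partial x\iff\rho(a)=0,\qquad\text{for }(x,a)\in B.
\end{equation}

\begin{lemma}\label{lem:atlas}
$K_1$ is equivalent to its inverse and to the path holonomy atlas $P$.
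\end{lemma}

\begin{proof}
Let $Q$ be $K_1^{-1}$ or $P$. In both cases $Q$ is a regular family and there are local morphisms $K_1\to Q$ near every point. By (L1), every point of $Q$ is in the domain of a local morphism $\varphi\colon O\to K_1$. Every $x\in K_1$ is in the image of one: send a slice through $x$ into $Q$ by a local morphism, and extend the inverse map by (L2).

Given $\varphi$, we claim that the map $(q,e)\mapsto\varphi(q)\cdot\dd e$, from $t^*E_{-2}\to O$ to $K_1$, is a submersion along the zero section. Let $w$ be a section of $\varphi^*TK_1$, which we may change by elements $T\varphi(\xi)$. As $s$ is a submersion on $O$, we can assume that $w=\nu(a)$. By \eqref{eq:bisub} for $Q$, we can further assume that $\rho(a)=0$. Then $w=\nu(\dd e)$ by \eqref{eq:exact}, which proves the claim.

By \eqref{eq:period}, a neighborhood of the zero section is thus a relation between $O$ and an open set containing $\varphi(O)$. A countable disjoint union of these relations covers both $Q$ and $K_1$.
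\end{proof}

\subsection{The construction up to order $2$}

From now on, $K_k$ will be assembled from pieces of the following kind. We write boundaries as pairs $(y,x)$, where $y\in\Lambda^k_0K$ is the horn and $x$ is the face of index $0$.

\begin{definition}\label{def:piece}
Let $k\geq2$. A \emph{linear piece} of order $k$ consists of an open subset $C$ of the vector bundle $v^*E_{-k}\to\Lambda^k_0K$, a smooth map $d_0\colon C\to K_{k-1}$, a relatively open subset $\tube\subset\partial_kK$ called the \emph{tube}, and a section $c$ of $v^*E_{-k+1}$ over $\tube$. We require that $c$ be smooth along smooth families, that $\dd c=0$, and that
\begin{equation}\label{eq:piece}
(y,e)\in C\ \text{ and }\ d_0(y,e)=x\quad\iff\quad(y,x)\in\tube\ \text{ and }\ \dd e=c(y,x).
\end{equation}
The boundary of $(y,e)\in C$ is $\partial(y,e)=(y,d_0(y,e))$.
\end{definition}

\begin{lemma}\label{lem:piece}
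Assume that $K_\bullet$ is Kan up to order $k-1$.
\begin{enumerate}
\item A regular family with values in the tube of a linear piece $C$ has a global lift to $C$.
\item Let $K_k$ be a countable disjoint union of linear pieces whose tubes contain every value of every regular family. Then $K_k$ has the lifting property, and $\ker Tp_0^k\simeq v^*E_{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:piece}, the lifts of $b\colon S\to\tube$ to $C$ are the solutions $e$ of $\dd e=c\circ b$. One exists by \eqref{eq:exact}. This proves item 1 and (L1).

For (L2), split $A$ according to the piece in which the given lift takes its values, and choose disjoint neighborhoods of the parts. This reduces us to one piece, with $b(S)\subset\tube$. Let $e$ be a solution on $S$, and let $e_A$ be the given solution on $A$. By \eqref{eq:exact} on $A$, we have $e_A-e|_A=\dd f$. Extend $f$ arbitrarily to $S$. Then $e+\dd f$ is a solution that extends $e_A$.

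Finally, $p^k_0$ is the bundle projection on each piece. So it is a submersion with vertical bundle $v^*E_{-k}$, and $\partial$ is regular by Lemma \ref{lem:horn}.
\end{proof}

\textbf{Step 1: the pieces of order $2$.} To a filler $\sigma\colon O\to K_1$, with $O$ open in $\Lambda^2_0K$, we attach
\[C_\sigma=\{(y,e)\mid y\in O,\ (\sigma(y),\dd e)\in B\},\qquad d_0(y,e)=\sigma(y)\cdot\dd e,\]
\[\tube_\sigma=\{(y,x)\in\partial_2K\mid y\in O,\ (x,\sigma(y))\in\Omega\}.\]
On $\tube_\sigma$, define $c$ by $x=\sigma(y)\cdot c(y,x)$ and $(\sigma(y),c(y,x))\in B$. The edges $x$ and $\sigma(y)$ have the same boundary, so $\rho(c)=0$ by \eqref{eq:period}. Since $\rho\circ\dd=0$, the same equivalence shows that $(y,d_0(y,e))$ is a boundary. Thus $C_\sigma$ is a linear piece.

\textbf{Step 2: the tubes cover all regular families.} Let $(y,x)\colon S\to\partial_2K$ be regular and let $A$ be a slice through $z\in S$. The map $y$ embeds $A$ in $\Lambda^2_0K$, and (L2) for $K_1$ extends $x|_A$ to a filler $\sigma$. Then $(y(z),x(z))\in\tube_\sigma$.

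Since $\partial_2K$ is second countable, countably many tubes have the same union as all the tubes. We let $K_2$ be the disjoint union of the corresponding pieces and of one more piece $C_{\sigma_*}$, which will receive the degenerate simplices. By Lemma \ref{lem:piece} and Proposition \ref{prop:Kan}, $K_2$ has the lifting property and $K_\bullet$ is Kan up to order $2$.

\textbf{Step 3: the filler $\sigma_*$.} By \eqref{eq:ds}, the boundaries of $s_0x$ and $s_1x$, for $x\in K_1$, must be
\[b^0(x)=(x,x,1_{s(x)})\qquad\text{and}\qquad b^1(x)=(1_{t(x)},x,x).\]
We construct $\sigma_*$ so that its tube contains all of them. Their horns form two closed submanifolds $A_0=\{(x,1_{s(x)})\}$ and $A_1=\{(x,x)\}$ of $\Lambda^2_0K$. By (L2), there is a filler $\sigma_j$ near $A_j$ whose restriction to $A_j$ is the $0$-th face of $b^j$.

The two fillers agree on $A_0\cap A_1=\{(1_m,1_m)\}$. Near this set, \eqref{eq:period} gives $\sigma_0=\sigma_1\cdot a$ with $\rho(a)=0$, and $a$ vanishes on the set itself. Hence $A_0\cap A_1$ has an open neighborhood $O$ on which, for all $\tau\in[0,1]$, the map $\sigma_1\cdot(\tau a)$ is a filler and $(\sigma_j,\sigma_1\cdot(\tau a))\in\Omega$ for $j=0,1$.

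The closed sets $A_0\setminus O$ and $A_1\setminus O$ are disjoint. Choose open neighborhoods $O_0,O_1$ of them, inside the domains of $\sigma_0,\sigma_1$, and a function $\chi$ with values in $[0,1]$ equal to $1$ on $O_0$ and to $0$ on $O_1$. Put $\sigma_*=\sigma_1\cdot(\chi a)$ on $O$ and $\sigma_*=\sigma_j$ on $O_j$. This is a filler, and $(\sigma_j,\sigma_*)\in\Omega$ on $A_j$, as required.

\subsection{The construction up to order $k\geq3$}\label{sec:k}

Assume that $K_\bullet$ is Kan up to order $k-1$, that $K_1,\dots,K_{k-1}$ have the lifting property, and that $K_{k-1}$ is a countable disjoint union of linear pieces. Each such piece $C$, with tube $\tube$, determines one piece $C'$ of order $k$.

Let $O_C=\delta_0^{-1}(\tube)$, an open subset of $\Lambda^k_0K$. By item 1 of Lemma \ref{lem:piece}, there is a filler $\sigma_C\colon O_C\to C$. Put
\begin{equation}\label{eq:higher}
C'=v^*E_{-k}|_{O_C},\qquad d_0(y,e)=\sigma_C(y)+\dd e,
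\end{equation}
where the sum is taken in the vector bundle containing $C$. Since $\dd^2=0$, \eqref{eq:piece} shows that $d_0(y,e)$ lies in $C$ and has the same boundary as $\sigma_C(y)$. Put also
\[\tube'=\{(y,x)\in\partial_kK\mid x\in C\},\qquad c'(y,x)=x-\sigma_C(y).\]
If $(y,x)\in\tube'$, then $\delta_0(y)=\partial x\in\tube$, so $y\in O_C$. The points $x$ and $\sigma_C(y)$ of $C$ have the same boundary, so they lie in the same fiber and $\dd c'=0$ by \eqref{eq:piece}. Thus $C'$ is a linear piece.

The tubes $\tube'$ partition $\partial_kK$. By Lemma \ref{lem:piece}, $K_k=\coprod_CC'$ has the lifting property, and by Proposition \ref{prop:Kan} it is Kan. This completes the recursion.

\subsection{Degeneracies}\label{sec:deg}

Put $s_0(m)=1_m$. Let $k\geq2$, and assume that the degeneracies with values in $K_1,\dots,K_{k-1}$ satisfy \eqref{eq:ds} and \eqref{eq:ss}.

\textbf{Step 1: the identities \eqref{eq:ds}.} They prescribe the boundary $b^j\colon K_{k-1}\to\partial_kK$ of $s_j$. This family is regular, since its vertices are those of $K_{k-1}$ with one repeated. Item 1 of Lemma \ref{lem:piece} gives a global lift $s_j$. For $k=2$ we lift into $C_{\sigma_*}$. For $k\geq3$ we lift over each tube into its own piece.

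\textbf{Step 2: the identities \eqref{eq:ss}.} In Step 1, the piece used depends only on the boundary. For $i<j$, the maps $s_is_{j-1}$ and $s_js_i$ from $K_{k-2}$ to $K_k$ have the same boundary, by \eqref{eq:ds} and the identities in lower order. By \eqref{eq:piece}, their difference
\[\Delta_{ij}=s_is_{j-1}-s_js_i\]
is therefore a well-defined section of $v^*E_{-k}$ over $K_{k-2}$, with $\dd\Delta_{ij}=0$.

For $j=1,\dots,k-1$ in turn, and for $i=j-1,\dots,0$ in turn, replace $s_j$ by $s_j+\Delta_{ij}\circ d_i$, where $\Delta_{ij}$ is computed from the current maps. The sum makes sense because $d_i\colon K_{k-1}\to K_{k-2}$ preserves the last vertex for $i\leq k-2$. It changes neither the piece nor the boundary. Since $d_is_i=\mathrm{id}$, it makes $\Delta_{ij}$ vanish.

It remains to see that this does not spoil $\Delta_{rj}=0$ for $i<r<j$. We have $d_is_r=s_{r-1}d_i$, so we need $\Delta_{ij}\circ s_{r-1}=0$. Using $\Delta_{rj}=0$, $\Delta_{ir}=0$ and the identities in lower order, we find
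\[s_js_is_{r-1}=s_js_rs_i=s_rs_{j-1}s_i=s_rs_is_{j-2}=s_is_{r-1}s_{j-2}=s_is_{j-1}s_{r-1}.\]
This proves item 3 of Theorem \ref{thm:main}.

\subsection{Conclusion}\label{sec:concl}

\textbf{The axioms of Definition \ref{def:hol}.} Fix $k\geq1$ and $\ell$, and write $\Lambda=\Lambda^{k+1}_\ell K$ and $p=p^{k+1}_\ell$. The maps $p\colon K_{k+1}\to\Lambda$ and $d_\ell\colon K_{k+1}\to K_k$ are surjective submersions, and $\delta_\ell\circ p=\partial\circ d_\ell$.

Let $\xi$ be a local section of $\BV_{K_k}$, with flow $\theta_\tau$. This flow preserves $\partial$, so
\[(z,\tau)\longmapsto\bigl(p(z),\theta_\tau(d_\ell z)\bigr),\qquad(z,\tau)\in K_{k+1}\times\R,\]
is a regular family of $(k+1)$-boundaries near $\tau=0$. The identity map lifts it over $\tau=0$. Extend this lift by (L2) and differentiate at $\tau=0$. We obtain a vector field in $\Gamma(\ker Tp)$ that is $d_\ell$-related to $\xi$. In the same way, each local section of $\BV_\Lambda$ lifts to $\Gamma(\ker Td_\ell)$. By Lemma \ref{lem:BV}, the sheaves $\BV_\Lambda$ and $\BV_{K_k}$ are singular foliations and $K_{k+1}$ is a bi-submersion between them. This gives axiom 1.

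Together with Proposition \ref{prop:one}, it also gives axiom 2 for every $K_k$. Axiom 2 for $\Lambda$ follows by applying Lemma \ref{lem:descent} to $d_\ell$ and then to $p$. So $K_{k+1}$ is a relation between $\Lambda$ and $K_k$, which is axiom 3.

Any relation between open subsets of $\Lambda$ and $K_k$ is a regular family of $(k+1)$-boundaries. By (L1), each of its values is the boundary of a point of $K_{k+1}$. This completes axiom 4.

Finally, $\Lambda^2_1K=K_1*K_1$ is equivalent to $K_1$ by axiom 3. With Lemma \ref{lem:atlas}, this shows that $K_1$ is a holonomy atlas.

\medskip
\textbf{Item 1 of the theorem.} The isomorphism is $\nu$ for $k=1$, and is given by Lemma \ref{lem:piece} for $k\geq2$. Hence $\dim K_k=\dim\Lambda^k_0K+\rk(E_{-k})$, and the formula follows by induction from Lemma \ref{lem:horn}.

\medskip
\textbf{Item 2 of the theorem.} Let $k\geq n+1$. Then $\dim K_k=\dim\Lambda^k_\ell K$, so the surjective submersions $p^k_\ell$ are local diffeomorphisms.

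We claim that $\partial\colon K_{k+1}\to K_k^{k+2}$ is an embedding. If $k=1$, then $E=0$, and we may take $K_1=K_2=M$. If $k\geq2$, then \eqref{eq:higher} reads $K_{k+1}=\coprod_CO_C$, and $\partial$ identifies it with the union of the graphs of the maps $\sigma_C$. These take values in disjoint open subsets of $K_k$, which proves the claim. So each $(p^{k+1}_\ell,d_\ell)$ is an embedding, and its image is $W_\ell$ by axiom 4. This is the alternative form of item 2.

For the first form, note that Lemma \ref{lem:piece} allows pieces to be repeated. Whenever the recursion reaches an order $k+1\geq n+2$, replace $K_{k+1}$ by $k+2$ copies of itself before going on, and let the degeneracies take their values in the first copy. All the arguments above are unchanged, and the copy of index $\ell$ is identified with $W_\ell$. Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Along the totally degenerate simplices, the isomorphisms of item 1 identify $Td_0\colon\ker Tp^k_0\to\ker Tp_0^{k-1}$ with $\dd$. For $k\geq3$ this is \eqref{eq:higher}. For $k=2$ it holds because $\dd e=0$ at these points and the derivative of $a\mapsto x\cdot a$ at $0$ is $\nu$. Since also $Tt\circ\nu=\rho$, the tangent complex of $K_\bullet$ is the given resolution.
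\end{remark}

\section{An example}\label{sec:ex}

Let $\F$ consist of the vector fields on $\R^2$ that vanish at the origin. Two copies of the Koszul complex give a geometric resolution, with fibers $E_{-1}=\mathfrak{gl}_2(\R)$ and $E_{-2}=\R^2$, and with maps $\rho_m(a)=am$ and $\dd_m(e)=e\otimes(m_2,-m_1)$. Theorem \ref{thm:main} yields a Lie $\infty$-groupoid with $\dim K_k=(k+1)(k+2)$, whose horn projections are local diffeomorphisms for $k\geq3$.

This example shows why the lifting property is restricted to regular families. For a non-zero $a\in U$ over the origin, $(a,1_0,1_0)$ is a $2$-boundary. Suppose that it bounds a simplex. A local section of $p^2_0$ through that simplex, evaluated on the horns $(1_m,1_m)$, gives a section $m\mapsto a(m)$ of $U$ through $a$ on which $t=s$. By Lemma \ref{lem:U} we get $a(m)m=0$, and differentiating at the origin gives $a=0$, a contradiction.

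\appendix

\section{Pull-backs of exact sequences}

We use the following classical result of Grothendieck. \emph{If $\mathcal E\to\mathcal E'$ is a continuous linear surjection of Fr\'echet spaces, then $C^\infty(\R^r,\mathcal E)\to C^\infty(\R^r,\mathcal E')$ is surjective.} It follows from the nuclearity of $C^\infty(\R^r)$ and \cite[Theorems 44.1 and 50.1, Proposition 43.9]{Treves}.

\begin{lemma}\label{lem:exact}
Let $F_1\to F_2\to F_3$ be vector bundle maps over a manifold $Y$ that induce an exact sequence of sheaves of sections. Then so do their pull-backs by any submersion.
\end{lemma}

\begin{proof}
The question is local, so we may assume that the submersion is a projection $Y\times\R^r\to Y$. The global sections of $F_2$ that vanish in $F_3$ form a closed subspace $\mathcal E'$ of a Fr\'echet space, and the space $\mathcal E$ of global sections of $F_1$ maps onto it. A section of the pull-back of $F_2$ that vanishes in $F_3$ is an element of $C^\infty(\R^r,\mathcal E')$. It therefore lifts to $C^\infty(\R^r,\mathcal E)$.
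\end{proof}

\section{Horn spaces}

The next lemma is standard; compare \cite[Lemma 2.4]{Henriques}. For $1\leq m\leq k$, a \emph{partial horn space} is defined like $\partial_kK$, but with only $m$ of the $k+1$ faces. Horn spaces are the case $m=k$. Put $r_0=\dim M$ and $r_i=\rk(E_{-i})$.

\begin{lemma}\label{lem:horn}
Let $K_\bullet$ be Kan up to order $k-1$. The partial horn spaces of order $k$ are submanifolds of $K_{k-1}^m$, and the maps that forget faces are surjective submersions. For $k\geq2$, the vertex maps of $\Lambda^k_\ell K$ are submersions. If $\dim K_j=\sum_i\binom jir_i$ for $j<k$, then $\dim\Lambda^k_\ell K=\sum_{i<k}\binom kir_i$.
\end{lemma}

\begin{proof}
We use induction on $k$, then on $m$. For $m=1$ the space is $K_{k-1}$. To add a face to $m<k$ given ones is to choose a point of $K_{k-1}$ with $m$ prescribed faces. The new space is thus the fiber product of the old one with $K_{k-1}$, over a partial horn space of order $k-1$. The map from $K_{k-1}$ to the latter is a horn projection followed by a forgetful map, so it is a surjective submersion. This proves the first assertion.

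In particular, the face maps of order less than $k$ are surjective submersions. For $k\geq2$ every vertex lies in some face of the horn, which gives the second assertion.

The dimensions $D(k,m)$ satisfy $D(k,1)=\dim K_{k-1}$ and $D(k,m+1)=D(k,m)+\dim K_{k-1}-D(k-1,m)$. By Pascal's rule, $D(k,m)=\sum_i\bigl(\binom ki-\binom{k-m}{i-m}\bigr)r_i$. Take $m=k$.
\end{proof}

\section{Two criteria for bi-submersions}

\begin{lemma}\label{lem:descent}
Let $\pi\colon V\to W$ be a surjective submersion. Then $(W,p,q)$ is a bi-submersion between two given singular foliations if and only if $(V,p\pi,q\pi)$ is.
\end{lemma}

\begin{proof}
The map $p$ is a submersion if and only if $p\pi$ is, and likewise for $q$. In that case $T\pi$ maps the bundle $\ker T(p\pi)$ onto $\pi^*\ker Tp$, and similarly for $q$. So the modules in \eqref{eq:bisub} for $V$ are the pull-backs by $\pi$ of those for $W$. A module of sections is recovered from its pull-back by restricting along local sections of $\pi$.
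\end{proof}

\begin{lemma}\label{lem:BV}
Let $p\colon V\to W$ and $q\colon V\to W'$ be surjective submersions, and let $f\colon W\to Y$ and $f'\colon W'\to Y$ satisfy $fp=f'q$. Let $\mathcal V$ and $\mathcal V'$ be the sheaves of vector fields killed by $Tf$ and by $Tf'$. Suppose that, near any point of $V$, local sections of $\mathcal V$ lift along $p$ to $\Gamma(\ker Tq)$, and local sections of $\mathcal V'$ lift along $q$ to $\Gamma(\ker Tp)$. Then $\mathcal V$ and $\mathcal V'$ are singular foliations, and $V$ is a bi-submersion between them.
\end{lemma}

\begin{proof}
The sheaf $\mathcal V$ is involutive, since it consists of the vector fields $f$-related to zero. Let $\sigma$ be a local section of $p$, and consider the bundle maps
\[\sigma^*\ker Tq\stackrel{Tp}{\longrightarrow}TW\stackrel{Tf}{\longrightarrow}f^*TY.\]
They compose to zero because $fp=f'q$. Restricting lifts along $\sigma$ shows that the sequence is exact on sections. Hence $\mathcal V$ is locally finitely generated.

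By Lemma \ref{lem:exact}, every section of $p^*TW$ killed by $Tf$ lies in $p^*\mathcal V$. Thus $Tp(\Gamma(\ker Tq))\subset p^*\mathcal V$, and the existence of lifts gives the opposite inclusion. The same argument applies to $\mathcal V'$, so \eqref{eq:bisub} holds.
\end{proof}

\end{document}
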